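\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RT}{\Rightarrow}
\newcommand{\s}{\sigma}
\newcommand{\ol}{\overline}

\title{\Large\bf A simple proof of Wong--Zakai type convergence\\ in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
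We give an elementary proof of Ganguly's limit theorem for stochastic differential equations driven by Hilbert space-valued semimartingales that are not uniformly tight. The solution is frozen until it has moved by the current size of the vanishing part of the noise, and one then sums by parts. Neither It\^o's formula for the coefficient nor a limit theorem for differential equations is used. The coefficient needs only a derivative that is Lipschitz on bounded sets. Two corrections to the original statement, a transposition and a non-explosion condition, are shown to be necessary.
\end{abstract}

\section{Introduction}

Stochastic differential equations (SDEs) with infinite-dimensional noise often arise as limits of equations whose noise is smooth or discrete in time. Convergence of the noise alone does not determine the limiting equation. The basic example is due to Wong and Zakai \cite{WZ}. If $W_n$ is the polygonal interpolation of a Brownian motion $W$ at the times $k/n$, then the solutions of $dX_n=f(X_n)\,dW_n$ converge to the solution of
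\[
dX=f(X)\,dW+\tfrac12f'(X)f(X)\,dt .
\]
For several dimensions see Stroock and Varadhan \cite{SV}, and for Hilbert spaces see Twardowska \cite{Tw}.

No extra term appears when the integrators are uniformly tight (UT), by the work of Jakubowski, M\'emin and Pag\`es \cite{JMP} and of Kurtz and Protter \cite{KP91}. Infinite-dimensional versions are in \cite{Ja,KP96,Xie}. Kurtz and Protter also identified the extra term for a large class of integrators that are not UT. Writing $\RT$ for convergence in distribution, the scalar case of \cite[Theorem 5.10]{KP91} is as follows.

\begin{theorem}
Let $f:\R\to\R$ and its first two derivatives be bounded and continuous, and let $dX_n=f(X_{n-})\,d(Y_n+Z_n)$. Put $H_n=\int Z_{n-}\,dZ_n$ and $K_n=[Y_n,Z_n]$. If $\{Y_n\}$ and $\{H_n\}$ are UT and $(X_n(0),Y_n,Z_n,H_n,K_n)\RT(X(0),Y,0,H,K)$, then $\{X_n\}$ is relatively compact, and its joint limit points with the driving processes satisfy
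\[
dX=f(X_-)\,dY+f'(X_-)f(X_-)\,d(H-K).
\]
\end{theorem}

Ganguly \cite[Theorems 5.1 and 5.4]{G} extended this result to Hilbert space-valued $Y_n$, $Z_n$ and $X_n$. (We refer throughout to the arXiv version of \cite{G}.) His proof follows that of \cite{KP91}. It expands $f(X_n)$ by the infinite-dimensional It\^o formula and rearranges the result with a series of chain rules and covariation formulas for tensor integrals. It then applies the limit theorems for SDEs in \cite[Theorems 7.5 and 7.6]{KP96}. Rough path theory offers another route to finite-dimensional results of this kind \cite{CF,FZ}.

The aim of this paper is a simpler proof of Ganguly's theorem. It rests on one device: \emph{freeze the solution until it has moved by $|Z_n|$}. Between freezing times the error in the integrand is of order $|Z_n|$, and uniform tightness of $H_n$ controls the integrals of such errors against $Z_n$. At a freezing time $|Z_n|$ is at most the increment just completed, so summation by parts leaves only a sum of squared increments. With a first-order Taylor expansion this gives the correction term. Applied to a logarithm, it shows that Picard iteration converges uniformly in $n$. The only result taken from the theory of uniform tightness is the convergence theorem for stochastic integrals.

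The decomposition $Y_n+Z_n$ and the idea of integrating by parts against $Z_n$ belong to Kurtz and Protter. Freezing at a constant threshold goes back to Bichteler \cite{Bi} and Karandikar \cite{Ka}. The use of random signs to bound quadratic variations is familiar from the theory of $L^0$-integrators \cite{Bi}, and the logarithmic form of Gronwall's argument is standard. The choice of $|Z_n|$ as the threshold appears to be new.

Section \ref{sec:semi} fixes notation, and Section \ref{sec:ut} discusses uniform tightness. Section \ref{sec:lem} contains the freezing argument. The theorem is stated and proved in Section \ref{sec:main}, which closes with two examples showing where the statement in \cite{G} has to be corrected. The Appendix disposes of a minor point about initial values.

\section{Infinite-dimensional semimartingales}\label{sec:semi}

Hilbert spaces are real and separable. Filtrations satisfy the usual conditions and may depend on $n$. All processes are cadlag and adapted. We write $|\cdot|$ for Hilbert space norms, including the norm of the space $HS(\EE,\FF)$ of Hilbert--Schmidt operators, and $\|\cdot\|$ for the operator norm. We identify $\EE$ with $HS(\EE,\R)$.

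\subsection{Hilbert space-valued semimartingales}

We use the following standard facts \cite{Me,MP}. Let $W$ be an $\EE$-valued semimartingale and let $J$ take values in the bounded operators from $\EE$ to $\FF$. Then $J_-\cdot W=\int_0^\cdot J(s-)\,dW(s)$ is an $\FF$-valued semimartingale. It is the limit of its Riemann sums, uniformly on compact intervals in probability (ucp). The integral is associative and is ucp-continuous in $J$. For each $T$, the variables $\sup_{t\le T}|J_-\cdot W(t)|$ with $\|J\|\le1$ are bounded in probability. The bracket is defined by
\[
\la V,W\ra=\la V(0),W(0)\ra+V_-\cdot W+W_-\cdot V+[V,W].
\]
With $[W]=[W,W]$, we have $[V,W]^2\le[V][W]$ and $[J_-\cdot W]\le\int\|J_-\|^2\,d[W]$.

\subsection{Tensor stochastic integration}

Let $\HH\ot\HH$ be the Hilbert tensor product. For $\HH$-valued semimartingales $Y,Z$, the tensor bracket is the finite variation process
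\[
[Y,Z]^\ot=Y\ot Z-Y(0)\ot Z(0)-\int Y_-\ot dZ-\int dY\ot Z_- .
\]
We use the isometric identification
\begin{equation}\label{ident}
HS(\HH,HS(\HH,\KK))=HS(\HH\ot\HH,\KK),\qquad \Phi(u\ot z)=(\Phi u)z .
\end{equation}
For $\KK=\R$ it identifies $HS(\HH,\HH)$ with $\HH\ot\HH$. If $f:\KK\to HS(\HH,\KK)$ is differentiable and $J\in HS(\HH,\KK)$, then the composition $Df(x)J$ lies in the space \eqref{ident}, and $|Df(x)J|\le\|Df(x)\|\,|J|$.

\subsection{$\EE^\#$-semimartingales}

These objects, introduced in \cite{KP96}, occur here only as limits. An $\EE^\#$-semimartingale is a family $W(e,\cdot)$ of real semimartingales that is linear in $e\in\EE$. An $HS(\EE,\KK)$-valued process with finitely many nonzero coordinates is integrated against $W$ coordinatewise. We call $W$ \emph{standard} if these integrals, for integrands of norm at most one, are bounded in probability uniformly on each $[0,T]$. The integral then extends by continuity to all $HS(\EE,\KK)$-valued processes.

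\section{Uniform tightness and weak convergence results}\label{sec:ut}

For processes $F_n$, we write $F_n=O_P(1)$ if $\sup_{t\le T}|F_n(t)|$ is bounded in probability for each $T$, uniformly in $n$ and in any other parameters of the family. We write $F_n=o_P(1)$ if these suprema tend to $0$ in probability. The index $n$ is usually dropped inside proofs.

\begin{definition}
A sequence $\{W_n\}$ of $\EE$-valued semimartingales is \emph{UT} if $h_-\cdot W_n=O_P(1)$, uniformly over $\EE$-valued processes $h$ with $|h|\le1$.
\end{definition}

Only real-valued integrals appear here, so this is the weakest version of \cite[Definition 3.2]{G}. It implies the Hilbert--Schmidt version.

\begin{lemma}\label{hs}
Let $\{W_n\}$ be UT and let $J_n$ be $HS(\EE,\FF)$-valued. If $J_n=O_P(1)$, then $J_{n-}\cdot W_n$ and $[J_{n-}\cdot W_n]$ are $O_P(1)$, with bounds independent of $\FF$. The same holds with $o_P(1)$ throughout.
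\end{lemma}

\begin{proof}
By stopping and scaling, assume $|J|\le1$. Fix $T$ and put $p(a)=\sup_{n,h}P(\sup_{t\le T}|h_-\cdot W_n(t)|>a)$. Consider a sum $N_j=\sum_{i<j}J_i\Delta_iW$ over a deterministic partition of $[0,T]$. Here each $J_i$ is known at the start of its interval and takes finitely many values, all of finite rank and of norm at most one. Put $v=\sum_i|J_i\Delta_iW|^2$.

Diagonalizing $J_i^*J_i$ gives orthogonal vectors $b_{ik}$ with $|J_ie|^2=\sum_k\la b_{ik},e\ra^2$ and $\sum_k|b_{ik}|^2\le1$. Every choice of signs therefore gives integrands $h_i=\sum_k\pm b_{ik}$ with $|h_i|\le1$. Choose independent fair signs. Given everything else, $\sum_i\la h_i,\Delta_iW\ra$ has second moment $v$ and fourth moment at most $3v^2$. By the Paley--Zygmund inequality, its square is at least $v/2$ with conditional probability at least $1/12$. Hence $P(v>a^2/2)\le12p(a/2)$.

Now use $|N_j|^2\le v+2\sum_{i<j}\la J_i^*N_i,\Delta_iW\ra$ at the first $j$ with $|N_j|>a$. Since $|J_i^*N_i|\le a$ before that index,
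\[
P(\max_j|N_j|>a)\le12p(a/2)+p(a/4).
\]
Such sums approximate $N=J_-\cdot W$, so $N=O_P(1)$. Then $[N]=|N|^2-2(J^*N)_-\cdot W=O_P(1)$ as well. If $J_n=o_P(1)$, apply this to $c_nJ_n$ with $c_n\to\infty$ slowly.
\end{proof}

Let $\xi_n$ be Hilbert space-valued processes and let $W$ be an $\EE^\#$-semimartingale. As in \cite{G,KP96}, the notation $(\xi_n,W_n)\RT(\xi,W)$ means that
\begin{equation}\label{conv}
(\xi_n,\la W_n,e_1\ra,\dots,\la W_n,e_m\ra)\RT(\xi,W(e_1,\cdot),\dots,W(e_m,\cdot))
\end{equation}
in the Skorohod topology of the product space, for all $e_1,\dots,e_m\in\EE$. The next result is the convergence theorem for stochastic integrals of \cite{KP96}, in the form recorded in \cite[Theorem 3.4]{G}. Lemma \ref{hs} supplies the vector-valued uniform tightness that it requires.

\begin{theorem}[Kurtz and Protter]\label{kp}
Let $\{W_n\}$ be UT, let $\Phi_n$ be $HS(\EE,\KK)$-valued, and suppose that $(\Phi_n,W_n)\RT(\Phi,W)$. Then $W$ is standard in a filtration to which $\Phi$ is adapted, and
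\[
(\Phi_n,W_n,\Phi_{n-}\cdot W_n)\RT(\Phi,W,\Phi_-\cdot W).
\]
\end{theorem}

Any other jointly convergent Hilbert space-valued process can be carried along in this theorem: adjoin it to the integrand, against a zero integrator.

\section{A few lemmas}\label{sec:lem}

Let $Y_n,Z_n$ be $\HH$-valued semimartingales, and put
\begin{equation}\label{defs}
U_n=Y_n+Z_n,\qquad H_n=\int Z_{n-}\ot dZ_n,\qquad K_n=[Y_n,Z_n]^\ot .
\end{equation}
Throughout this section we assume the following.

\begin{condition}\label{cond}
$\{Y_n\}$ and $\{H_n\}$ are UT, $[Z_n]$ and $Z_n(0)$ are $O_P(1)$, and $\la Z_n,h\ra=o_P(1)$ for each $h\in\HH$.
\end{condition}

Each $Z_n$ is a semimartingale, so we can choose $\epsilon_n\in(0,1]$ so small that $\{\epsilon_nZ_n\}$ is UT. Our threshold will be
\[
\rho_n=(\epsilon_n^2+|Z_n|^2)^{1/2}.
\]
The constant $\epsilon_n$ serves only to keep it positive.

\begin{lemma}\label{basic}
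The sequence $\{\rho_{n-}\cdot Z_n\}$ is UT, and $\rho_n=O_P(1)$. Moreover, for $HS(\HH,\FF)$-valued $J_n$:
\begin{enumerate}
\item[(a)] if $J_n=O_P(1)$, then $J_{n-}\cdot Y_n$ and $[J_{n-}\cdot U_n]$ are $O_P(1)$;
\item[(b)] if $J_n/\rho_n=O_P(1)$, then $J_{n-}\cdot Z_n$ and $J_{n-}\cdot U_n$ are $O_P(1)$;
\item[(c)] $\sup_{B\in\mathcal C}|BZ_n|=o_P(1)$ for every compact $\mathcal C\subset HS(\HH,\FF)$.
\end{enumerate}
Parts (a) and (b) also hold with $o_P(1)$ throughout.
\end{lemma}

\begin{proof}
For $|h|\le1$ we have
\[
(\rho h)_-\cdot Z=(Z\ot h/\rho)_-\cdot H+(\epsilon h/\rho)_-\cdot(\epsilon Z),
\]
and both integrands on the right have norm at most one. So $\{\rho_-\cdot Z\}$ is UT. It follows that $|Z|^2=|Z(0)|^2+2Z_-\cdot Z+[Z]=O_P(1)$. Lemma \ref{hs}, applied to $Y$ and to $\rho_-\cdot Z$, together with $[Z]=O_P(1)$, gives (a) and (b). For (c), take a finite-rank orthogonal projection $\Pi$ with $|B-B\Pi|\le\eta$ on $\mathcal C$. Then $|BZ|\le|B|\,|\Pi Z|+\eta|Z|$, where $\Pi Z=o_P(1)$ and $\eta$ is arbitrary.
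\end{proof}

The whole correction is carried by one semimartingale,
\[
S_n=\int U_{n-}\ot dZ_n-U_n\ot Z_n+U_n(0)\ot Z_n(0).
\]

\begin{lemma}\label{S}
If $\Phi$ takes values in the space \eqref{ident} and $N=\Phi_-\cdot U_n$, which is $HS(\HH,\KK)$-valued, then
\begin{equation}\label{parts}
\Phi_-\cdot S_n=N_-\cdot Z_n-NZ_n .
\end{equation}
The sequence $\{S_n\}$ is UT, and $\la u,S_n-(H_n-K_n)\ra=o_P(1)$ for each $u\in\HH\ot\HH$.
\end{lemma}

\begin{proof}
For $\Phi=\phi1_{[\s,\infty)}$, with $\phi$ known at the stopping time $\s$, both sides of \eqref{parts} equal $\phi(S(t)-S(t\wedge\s))$. Both sides are linear and ucp-continuous in $\Phi$, so \eqref{parts} holds in general.

For $\KK=\R$ and $|\Phi|\le1$, the right side of \eqref{parts} is $-(\Phi^*Z)_-\cdot U-[N,Z]$. This is $O_P(1)$ by Lemma \ref{basic}(a),(b), so $\{S_n\}$ is UT. Finally, the definitions of $S$ and $K$ give
\[
\la u,S-(H-K)\ra=\la uZ(0),Z(0)\ra-\la uZ,Z\ra-(u^*Z)_-\cdot Y ,
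\]
which is $o_P(1)$ by Lemma \ref{basic}(a),(c).
\end{proof}

We turn to freezing. Given stopping times $0=\s_0<\s_1<\cdots$ increasing to infinity, put $\ol F=F(\s_i)$ on $[\s_i,\s_{i+1})$ and $\Delta_iF=F(\s_{i+1})-F(\s_i)$. Summation by parts reads
\begin{equation}\label{abel}
\ol F_-\cdot Z(t)=\ol F(t)Z(t)-F(0)Z(0)-\sum_{\s_{i+1}\le t}(\Delta_iF)Z(\s_{i+1}).
\end{equation}
Below, $\s_{i+1}$ is always the first time that a displacement from $\s_i$ exceeds a threshold bounded away from zero. Since paths are cadlag, these times increase to infinity. The displacement is at most the threshold on $[\s_i,\s_{i+1})$, and at least the threshold at $\s_{i+1}$.

\begin{lemma}\label{qv}
Let $N_n=N_n(0)+B_{n-}\cdot U_n$, where $B_n=O_P(1)$ is Hilbert--Schmidt-valued. If $|N_n-\ol N_n|\le\rho_n$, then
\[
q_n(t):=\sum_i|N_n(\s_{i+1}\wedge t)-N_n(\s_i\wedge t)|^2=O_P(1).
\]
\end{lemma}

\begin{proof}
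Integration by parts on each interval gives $q=2\big(B^*(N-\ol N)\big)_-\cdot U+[B_-\cdot U]$. Apply Lemma \ref{basic}(a),(b).
\end{proof}

The first use of freezing produces the correction term. Call $\{X_n\}$ \emph{compactly contained} if for all $T,\eta>0$ there is a compact set that contains $X_n([0,T])$ with probability at least $1-\eta$, for every $n$. Convergence in distribution in the Skorohod topology implies this property.

\begin{lemma}\label{corr}
Let $f:\KK\to HS(\HH,\KK)$ be continuously differentiable. Suppose that the processes $X_n=X_n(0)+J_{n-}\cdot U_n$ are compactly contained, where $J_n=O_P(1)$ is $HS(\HH,\KK)$-valued. Then
\[
f(X_{n-})\cdot Z_n=\big(Df(X_n)J_n\big)_-\cdot S_n+o_P(1).
\]
\end{lemma}

\begin{proof}
Work on $[0,T]$, and put $r(x,y)=f(y)-f(x)-Df(x)(y-x)$. Continuous maps preserve compactness, so Lemma \ref{basic}(c) gives
\[
\kappa_n:=\sup_{s,t\le T}\big(|f(X(t))Z(t)|+|r(X(s),X(t))Z(t)|\big)\to0
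\]
in probability. Choose constants $\delta_n\downarrow0$ so slowly that $\kappa_n/\delta_n^2\to0$ in probability. Let $\omega_n$ be the supremum of $\|Df(x)-Df(y)\|$ over $x,y$ in the convex hull of $X([0,T])$ with $|x-y|\le\delta_n$. A compact set has compact closed convex hull, so $\omega_n\to0$ in probability. For such $x,y$ we have $|r(x,y)|\le\omega_n|y-x|$.

Freeze at the times
\[
\s_{i+1}=\inf\{t>\s_i:|X(t)-X(\s_i)|>\delta_n\wedge\rho(t)\}.
\]
Put $\Phi=Df(\ol X)J$, $N=\Phi_-\cdot U=Df(\ol X_-)\cdot X$ and $M=f(X)-N$. Then $M-\ol M=r(\ol X,X)$ and $\Delta_iM=r(X(\s_i),X(\s_{i+1}))$. By \eqref{parts}, $f(X_-)\cdot Z-\Phi_-\cdot S=M_-\cdot Z+NZ$. Applying \eqref{abel} to $M$ yields the exact identity
\begin{align*}
f(X_-)\cdot Z-\Phi_-\cdot S&=\big(f(X)-r(\ol X,X)\big)Z-f(X(0))Z(0)\\
&\quad+r(\ol X,X)_-\cdot Z-\sum_{\s_{i+1}\le\,\cdot}(\Delta_iM)Z(\s_{i+1}).
\end{align*}
The first line on the right has norm at most $2\kappa_n$. The integral is $o_P(1)$ by Lemma \ref{basic}(b), because $|r(\ol X,X)|\le\omega_n\rho$.

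Consider a term of the sum. If $|\Delta_iX|<\delta_n$, then $|Z(\s_{i+1})|\le\rho(\s_{i+1})\le|\Delta_iX|$, so the term has norm at most $\omega_n|\Delta_iX|^2$. Otherwise its norm is at most $\kappa_n\le\kappa_n\delta_n^{-2}|\Delta_iX|^2$. Lemma \ref{qv}, applied to $X$, shows that the sum is $o_P(1)$.

Lastly, $|\Phi-Df(X)J|\le\omega_n|J|$ and $\{S_n\}$ is UT. By Lemma \ref{hs} we may replace $\Phi$ by $Df(X)J$.
\end{proof}

The second use of freezing is a Gronwall bound.

\begin{lemma}\label{gron}
Let $V_n=V_n(0)+J_{n-}\cdot U_n$ and $D_n=D_n(0)+G_{n-}\cdot U_n$, with Hilbert--Schmidt-valued integrands, $J_n=O_P(1)$ and $D_n(0)=O_P(1)$. Put $w_n=(1+|D_n|^2)^{1/2}$. Suppose that, for a constant $L$ and all $s\le t$,
\begin{equation}\label{lip}
|G_n(t)|\le Lw_n(t),\qquad |G_n(t)-G_n(s)|\le L|D_n(t)-D_n(s)|+Lw_n(s)|V_n(t)-V_n(s)|.
\end{equation}
Then $D_n=O_P(1)$, with bounds independent of the space in which $D_n$ takes values.
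\end{lemma}

\begin{proof}
Put
\[
d(s,t)=\Big(|V(t)-V(s)|^2+\frac{|D(t)-D(s)|^2}{w(s)^2}\Big)^{1/2},\qquad \Gamma=(G/w)^*(D/w).
\]
Between times $s$ and $t$, the processes $G$, $G/w$ and $D/w$ change by at most $2Lw(s)d(s,t)$, $3Ld(s,t)$ and $2d(s,t)$ respectively. Hence
\begin{equation}\label{gam}
|\Gamma|\le L,\qquad|\Gamma(t)-\Gamma(s)|\le5Ld(s,t).
\end{equation}

Freeze at the times $\s_{i+1}=\inf\{t>\s_i:d(\s_i,t)>\rho(t)\}$. Then $w/\ol w\le1+\rho$, so $B=(J,G/\ol w)$ is $O_P(1)$. The process $N=B_-\cdot U$ satisfies $|N(t)-N(\s_i)|=d(\s_i,t)$ on $[\s_i,\s_{i+1}]$. Lemma \ref{qv} therefore gives
\[
q(t)=\sum_id(\s_i\wedge t,\s_{i+1}\wedge t)^2=O_P(1).
\]
Apply $\log b-\log a\le(b-a)/a$ to the values of $w^2$ at consecutive times $\s_i\wedge t$, and sum. This gives
\[
\log w^2\le\log w(0)^2+q+2\big(G^*\ol D/\ol w^{\,2}\big)_-\cdot U .
\]
The integrand differs from $\ol\Gamma$ by at most $|G-\ol G|/\ol w\le2L\rho$. By Lemma \ref{basic}(a),(b), the integral is thus $\ol\Gamma_-\cdot Z+O_P(1)$. Since $|Z(\s_{i+1})|\le d(\s_i,\s_{i+1})$, formulas \eqref{abel} and \eqref{gam} give
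\[
|\ol\Gamma_-\cdot Z|\le L|Z|+L|Z(0)|+5Lq=O_P(1).
\]
Hence $\log w^2=O_P(1)$.
\end{proof}

\section{Wong--Zakai type SDE}\label{sec:main}

\begin{theorem}\label{main}
Let $f:\KK\to HS(\HH,\KK)$ be Fr\'echet differentiable, with $Df$ Lipschitz on bounded sets. Let $Y_n,Z_n$ be $\HH$-valued semimartingales, define $H_n,K_n$ by \eqref{defs}, and let $X_n$ satisfy
\begin{equation}\label{sde}
X_n=X_n(0)+f(X_{n-})\cdot Y_n+f(X_{n-})\cdot Z_n .
\end{equation}
Assume that $\{Y_n\}$ and $\{H_n\}$ are UT, that $\{[Z_n]_t\}$ is tight for each $t$, and that
\[
A_n:=(X_n(0),Y_n,Z_n,H_n,K_n)\RT(X(0),Y,0,H,K)=:A
\]
in the sense of \eqref{conv}, where $Y$ is an $\HH^\#$-semimartingale and $H,K$ are $(\HH\ot\HH)^\#$-semimartingales.

If $X_n=O_P(1)$, which is automatic when $Df$ is bounded, then $(A_n,X_n)\RT(A,X)$. The process $X$ is adapted to the augmented filtration generated by $X(0)$, $Y$ and $H-K$, and
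\begin{equation}\label{limit}
X(t)=X(0)+\int_0^tf(X(s-))\,dY(s)+\int_0^tDf(X(s-))f(X(s-))\,d(H-K)(s).
\end{equation}
\end{theorem}

\begin{remark}
Theorems 5.1 and 5.4 of \cite{G} assume that $D^2f$ is uniformly continuous on bounded sets (for $\KK=\R$, that it is continuous). This makes $D^2f$ bounded on balls, so our hypothesis on $f$ holds. They assert relative compactness and identify the limit points. Theorem \ref{main} contains both, with two corrections.

First, \cite{G} omits the condition $X_n=O_P(1)$. It is necessary for relative compactness, so no case in which that conclusion holds is lost. It does not follow from the other hypotheses (Example \ref{ex1}).

Second, \cite{G} orders the two tensor factors oppositely to \eqref{ident}. In that convention the integrator in \eqref{limit} is $H^*-K^*$, where $*$ denotes transposition, whereas \cite{G} states $H^*-K$. The two agree if $K_n$ is read as $[Z_n,Y_n]^\ot$, which is the bracket that occurs in the proof there. Example \ref{ex2} shows that the order matters.
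\end{remark}

\begin{remark}
Suppose that $\KK$ is finite-dimensional, $f$ and $Df$ are bounded, and $X_n=O_P(1)$. Then Lemma \ref{corr} turns \eqref{sde} into an equation driven by the UT pair $(Y_n,S_n)$, and one could finish at once with \cite[Theorem 7.5]{KP96}, as \cite{G} does. Lemma \ref{gron} and the iteration below replace that citation. They also cover infinite-dimensional $\KK$, where \cite[Theorem 7.6]{KP96} requires the coefficients to map bounded sets into compact sets. That requirement is not among the hypotheses of \cite[Theorem 5.4]{G}, and it fails for $f(x)=\operatorname{diag}(x)$ on $\ell^2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
By the Appendix we may assume $Z_n(0)=O_P(1)$, so Condition \ref{cond} holds. If $Df$ is bounded, Lemma \ref{gron} with $D_n=X_n$, $G_n=f(X_n)$ and $V_n=0$ gives $X_n=O_P(1)$.

\medskip\noindent\emph{Step 1: integrals converge.}
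Let $g:\KK\to HS(\HH,\KK)$ be continuously differentiable. Suppose that $\xi_n=\xi_n(0)+J_{n-}\cdot U_n$ and $(A_n,\xi_n,J_n)\RT(A,\xi,J)$. By Lemma \ref{corr},
\[
g(\xi_{n-})\cdot U_n=g(\xi_{n-})\cdot Y_n+\big(Dg(\xi_n)J_n\big)_-\cdot S_n+o_P(1).
\]
By Lemma \ref{S}, the pair $(Y_n,S_n)$ is UT and converges jointly to $(Y,H-K)$. The integrands are continuous functions of $(\xi_n,J_n)$. So Theorem \ref{kp} gives
\begin{equation}\label{int}
g(\xi_{n-})\cdot U_n\RT g(\xi_-)\cdot Y+\big(Dg(\xi)J\big)_-\cdot(H-K),
\end{equation}
jointly with $(A_n,\xi_n,J_n)$ and with any other jointly convergent processes.

\medskip\noindent\emph{Step 2: Picard iterates approximate $X_n$ uniformly in $n$.}
Fix $R$ and put $g(x)=\chi(|x|^2/R^2)f(x)$, where $\chi$ is smooth, compactly supported and equal to one on $[0,1]$. Let $L$ bound $|g|$, $\|Dg\|$ and the Lipschitz constant of $Dg$. Define
\[
X_n^0\equiv X_n(0),\qquad X_n^{k+1}=X_n(0)+g(X^k_{n-})\cdot U_n .
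\]
For this step only, stop all processes at $\tau_n=\inf\{t:|X_n(t)|>R\}$. Stopping preserves Condition \ref{cond}, and now $X=X(0)+g(X_-)\cdot U$. For $m\ge1$, consider the $\KK^{m+1}$-valued process $D=\big(2^k(X-X^k)\big)_{0\le k\le m}$. It equals $G_-\cdot U$, where
\[
G^0=g(X),\qquad G^{k+1}=2^{k+1}\big(g(X)-g(X^k)\big).
\]
The function $\gamma(x,y)=g(x)-g(x-y)=\int_0^1Dg(x-\theta y)y\,d\theta$ satisfies
\[
|\gamma(x,y)|\le L|y|,\qquad|\gamma(x',y')-\gamma(x,y)|\le L|y'-y|+L|y|\,|x'-x| .
\]
Since $G^{k+1}=2^{k+1}\gamma(X,2^{-k}D^k)$, condition \eqref{lip} holds with $V=X$ and the constant $2L$, for every $m$. By Lemma \ref{gron}, $D=O_P(1)$ uniformly in $n$ and $m$. Its last coordinate gives
\begin{equation}\label{picard}
2^m(X_n-X_n^m)(\cdot\wedge\tau_n)=O_P(1).
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.}
Use $X_n=O_P(1)$ to choose $R$, and then \eqref{picard} to choose $m$. For each $j$ this gives an unstopped iterate $\widehat X_n^j$ with
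\begin{equation}\label{close}
\sup_nP\Big(\sup_{t\le j}|X_n(t)-\widehat X^j_n(t)|>2^{-j}\Big)\le2^{-j}.
\end{equation}
By induction on \eqref{int}, any finite collection of iterates converges jointly with $A_n$. The limits are obtained from $X(0)$, $Y$ and $H-K$ by repeated integration, so they are adapted to the filtration in the statement. Let $\widehat X^j$ be the limit of $\widehat X^j_n$. The portmanteau theorem and \eqref{close} give
\[
P\Big(\sup_{t<j}|\widehat X^j(t)-\widehat X^{j+1}(t)|>2^{1-j}\Big)\le2^{1-j}.
\]
So $\widehat X^j$ converges almost surely, uniformly on compact intervals, to an adapted cadlag process $X$. By \eqref{close} and the approximation theorem for weak convergence \cite[Theorem 3.2]{Bil}, $(A_n,X_n)\RT(A,X)$. Finally, apply \eqref{int} with $g=f$, $\xi_n=X_n$ and $J_n=f(X_n)$. This takes \eqref{sde} to \eqref{limit}.
\end{proof}

\begin{example}\label{ex1}
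Let $\HH=\KK=\R$, $f(x)=x^2$, $X_n(0)=1$, $Z_n=0$ and $Y_n(t)=t\wedge(1-1/n)$. All hypotheses other than $X_n=O_P(1)$ hold. But $X_n=1/(1-Y_n)$ has $X_n(1)=n$, so $\{X_n\}$ is not relatively compact.
\end{example}

\begin{example}\label{ex2}
Let $W$ be a real Brownian motion, and let $dz_n=-nz_n\,dt+dW$ with $z_n(0)=0$. Then $z_n=o_P(1)$ and $Ez_n(t)^2\le1/(2n)$, so $\int z_n\,dz_n=\int z_n\,dW-n\int z_n^2\,dt$ is UT. Take $\HH=\KK=\R^2$, $Y_n=We_1$, $Z_n=z_ne_2$, $X_n(0)=0$ and $f(x)h=(h_1,x_1h_2)$. Theorem \ref{main} applies, with
\[
H(t)=-\tfrac t2\,e_2\ot e_2,\qquad K(t)=t\,e_1\ot e_2,\qquad Df(x)f(x)(u\ot z)=(0,u_1z_2).
\]
The second coordinate of $X_n(t)$ is
\[
\int_0^tW\,dz_n=W(t)z_n(t)-\int_0^tz_n\,dW-t\longrightarrow-t,
\]
in agreement with \eqref{limit}. With $K^*$ in place of $K$, which is the formula stated in \cite{G}, one would get $0$.
\end{example}

\appendix
\section*{Appendix}
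\renewcommand{\thesection}{A}
\setcounter{subsection}{0}

\subsection{The initial value of $Z_n$}

The definition of an $\HH^\#$-semimartingale in \cite{G} requires it to start at zero, and then there is nothing to prove. For completeness, we reduce arbitrary initial values to the case $|Z_n(0)|\le1$. Put
\[
\tau=\inf\{t:|Z(t)|\le1\},\qquad Z''=Z1_{[0,\tau)},\qquad Z'=Z-Z'',\qquad Y'=Y+Z''.
\]
Then $Y'+Z'=U$, $|Z'(0)|\le1$ and $[Z']\le[Z]+1$. Also $H'=H-H^\tau$ is UT, where the superscript $\tau$ denotes stopping. The proof that $\{\rho_-\cdot Z\}$ is UT did not use $Z(0)$, and $\rho_-\ge1$ on $(0,\tau]$. Hence $Z^\tau$ is UT. So are $Z''$ and $Y'$, since $Z''$ differs from $Z^\tau$ by one jump of size at most one.

It remains to check that the limit $A$ is unchanged. Clearly $\la Z',a\ra$ and $\la Z'',a\ra$ are $o_P(1)$ for each $a\in\HH$. Further,
\[
H'-H=-H^\tau,\qquad K'-K=[Z'',Z']^\ot-[Y,Z'']^\ot .
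\]
For $\HH\ot\HH$-valued $\Phi$ we have $\Phi_-\cdot[W,V]^\ot=[\Phi_-\cdot W,V]$, first for step processes and then by approximation. By Lemma \ref{hs}, both tensor brackets above are therefore UT, as is $H^\tau$. So it suffices to test these processes against elementary tensors $a\ot b$. Now $\la H^\tau,a\ot b\ra=\la Z_-,a\ra\cdot\la Z^\tau,b\ra=o_P(1)$. Each $z=\la Z'',a\ra$ is UT and $o_P(1)$, so $[z]=z^2-z(0)^2-2z_-\cdot z=o_P(1)$. By the Cauchy--Schwarz inequality for brackets, $\la K'-K,a\ot b\ra=o_P(1)$ as well.

\end{document}
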